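\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Topology of Infinitely Generated Veech Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teichm\"uller geodesics with infinitely many cusps and infinitely many inequivalent embedded horodisks exist in every genus $g\ge2$. For the Hubert--Schmidt groups with quadratic trace field, we determine the surface uniformized by the stabilizer of the branch point. It has infinite genus, and exactly one of its ends is not a cusp. The proof also classifies the affine orbits of connection points.
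\end{abstract}

\maketitle

\section{Introduction}

A holomorphic 1-form $\omega$ on a compact Riemann surface $X$ of genus $g$ generates a complex geodesic in the moduli space $\mathcal M_g$. This geodesic is a generically injective image of
\[V(X,\omega)=\PSL(X,\omega)\backslash\HH,\]
where $\PSL(X,\omega)$ is the Veech group. When the group is a lattice, $V(X,\omega)$ is a compact surface with finitely many punctures. McMullen \cite{Mc2} and Hubert and Schmidt \cite{HS1} discovered that the group can also be infinitely generated. One would like to know which surface $V(X,\omega)$ then is.

A direction is \emph{fat} if some horodisk based at the corresponding point of $\partial\HH$ embeds in $V(X,\omega)$. The main theorem of Hubert and Schmidt in \cite{HS2} gives, for each $g\ge4$, examples with infinitely many cusps and infinitely many ``infinite ends''. There, each class of fat directions is counted as an infinite end. We extend this count to the full range of genera, and we identify the surface. By a \emph{punctured Loch Ness monster} we mean the one-ended orientable surface of infinite genus with an infinite closed discrete set removed.

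\begin{thm}\label{main}
For every $g\ge2$ there is a translation surface $(X,\omega)$ of genus $g$ such that $V(X,\omega)$ has infinitely many cusps and infinitely many inequivalent fat directions. In genus two this holds whenever the Veech group is infinitely generated. For every $g\ge4$ the surface can be chosen so that, in addition, $V(X,\omega)$ is a punctured Loch Ness monster.
\end{thm}

From now on \emph{end} has its topological meaning, and an \emph{infinite end} is an end which is not a cusp (our surfaces have no funnels). The remaining terms are recalled in \S2.

\begin{thm}\label{ends}
Let $(Y,\alpha)$ be a primitive Veech surface with quadratic trace field, and let $p$ be a non-periodic connection point, with stabilizer $\PSL(Y,\alpha;p)$. Then $\PSL(Y,\alpha;p)\backslash\HH$ is a punctured Loch Ness monster.

Let $(X,\omega)$ be any finite covering of $(Y,\alpha)$ branched over $p$ and possibly over periodic points. Then $V(X,\omega)$ has infinitely many cusps and infinitely many inequivalent fat directions. It has only finitely many infinite ends, and each is accumulated by genus.
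\end{thm}

This corrects a point in \cite{HS2}. The counts of cusps and of fat directions given there are right, but inequivalent fat directions need not lead to different ends. If ends are understood topologically, as they are defined in \cite[\S2.7]{HS2}, then the assertion of \cite[Theorem 2]{HS2} that there are infinitely many infinite ends fails whenever the trace field is quadratic.

Theorem \ref{ends} comes from a statement about orbits. Let $K$ be the trace field and let $\Lambda\subset K^2$ be the group of absolute periods. Fix a zero $\sigma$ of $\alpha$ and put
\[a:Y\to\R^2/\Lambda,\qquad a(y)=\int_\sigma^y\alpha .\]
A subset $A$ of a $\Gamma$-set is \emph{almost invariant} if $\gamma A\mathbin\triangle A$ is finite for every $\gamma\in\Gamma$.

\begin{thm}\label{orbits}
Let $(Y,\alpha)$ be a primitive Veech surface with quadratic trace field $K$. Let $\OO$ be the set of nonsingular points in the fiber of $a$ over a point of $K^2/\Lambda$. Let $\Gamma$ be a finite index subgroup of the affine group which preserves $\OO$. Then every almost invariant subset of $\OO$ is finite or cofinite.
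\end{thm}

In particular, the non-periodic points of $\OO$ form a single $\Gamma$-orbit. So if $\alpha$ has one zero, two non-periodic connection points lie in the same affine orbit exactly when their images in $K^2/\Lambda$ do.

\subsection{Outline}
Galois conjugation turns $\OO$ into a discrete subset of the plane. On it, $\Gamma$ acts like a dense subgroup of $\SL(2,\R)$, up to bounded errors (\S3). A spectral gap theorem, recalled in \S2, forces every infinite almost invariant set to have positive density (\S4). The results of \S5 show that such a set, unless cofinite, must have the pair correlations of a random set. In \S6 we see that its fluctuations then violate the spectral gap, which proves Theorem \ref{orbits}. Theorem \ref{ends} is proved in \S7 and Theorem \ref{main} in \S8.

\subsection{Comments on Related Work}
The closest work after \cite{HS2} is Lehnert's \cite{L}. For L-shaped surfaces he proves that the orbit graph of a non-periodic connection point is non-amenable. For one such surface he proves that the connection points of a given denominator form finitely many orbits. His complexity of a point is essentially our $|x'|$. Our main outside tool is the restricted spectral gap of Boutonnet, Ioana and Salehi Golsefidy \cite{BIS}, and the confined walk of \S5 is modelled on their bounded random walks. Further infinitely generated Veech groups appear in \cite{LN}. The invariants that separate directions in \S8 are those of \cite{HS2}. A related use of orbit closures and Galois conjugates produces non-parabolic cylinder directions in \cite{GF}.

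We do not determine the homeomorphism type for McMullen's examples, for several non-periodic branch points, or for trace fields of higher degree. Nor do we decide whether some Veech group has infinitely many infinite ends in the topological sense.

\section{Background: Veech Groups and Their Galois Conjugates}

\subsection{Translation Surfaces}
We write $\SL(X,\omega)$ for the group of derivatives $D\gamma$ of orientation-preserving affine maps $\gamma$. Topological statements about an orbifold refer to its underlying surface. A \emph{Veech surface} is one whose Veech group is a lattice. A point is \emph{periodic} if its affine orbit is finite. A nonsingular point is a \emph{connection point} if every separatrix through it extends to a saddle connection. A surface is \emph{primitive} if it is not a translation covering of a surface of lower genus. We use two facts.

(F1) A Veech surface with quadratic trace field $K$ can be normalized so that its saddle connection vectors lie in $K^2$ and its Veech group lies in $\SL(2,K)$. The group $\Lambda$ then spans $K^2$ over $\mathbb Q$, and every direction with slope in $K\cup\{\infty\}$ is parabolic \cite{KS}, \cite[\S9 and Theorem A.1]{Mc2}. Hence the connection points are the nonsingular points with coordinates in $K$. We always use this normalization.

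(F2) A translation covering from a given surface onto a primitive surface of genus at least two is unique up to isomorphism of the target \cite[Theorem 2.6]{Mo2}; see also \cite{AW}. Such a target has no nontrivial translation automorphism, so the covering map itself is unique. Affine maps of the cover therefore descend to the target.

A non-primitive Veech surface with quadratic trace field covers a primitive one, with branching over periodic points only. So primitivity is no restriction in the second part of Theorem \ref{ends}.

\begin{lem}\label{fat}
A completely periodic direction is either parabolic or fat.
\end{lem}

\begin{proof}
Take the direction to be horizontal. Every non-horizontal saddle connection crosses a horizontal cylinder. So throughout a sufficiently deep horodisk, the horizontal saddle connections are shorter than all others. An element of the Veech group identifying two points of this horodisk must preserve the horizontal direction. It permutes the horizontal saddle connections, so it is unipotent up to sign.
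\end{proof}

\subsection{The Conjugate Group}
Until the end of \S6, let $Y$, $\OO$ and $\Gamma$ be as in Theorem \ref{orbits}. A prime denotes Galois conjugation, and $\gamma'$ is the conjugate of the matrix $D\gamma$. The following is known; compare \cite[Lemma 3.2]{Ge}.

\begin{lem}\label{dense}
The group $\Gamma'$ is dense in $\SL(2,\R)$.
\end{lem}

\begin{proof}
It is Zariski dense, so it is dense or discrete. Suppose it is discrete. We may assume that $\Gamma$ is torsion-free. By \cite[Corollary 2.11]{Mo1} there is a holomorphic or antiholomorphic map $\HH\to\HH$ intertwining $\Gamma$ and $\Gamma'$. It induces a homotopy equivalence $\Gamma\backslash\HH\to\Gamma'\backslash\HH$ taking cusps to cusps, which is therefore a finite branched covering. The Euler characteristics are equal and negative, so the degree is one and the map is an isometry. Then $\operatorname{tr}(D\gamma)^2$ is rational for all $\gamma\in\Gamma$. But the trace of any hyperbolic element generates $K$ \cite{KS}.
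\end{proof}

Let $B=\{z\in\R^2:\tfrac12\le|z|\le4\}$. We regard $L^2(B)$ as a subspace of $L^2(\R^2)$.

\begin{lem}\label{gap}
For each $\eps>0$ there is a finite set $T\subset\Gamma$, with $\|(\gamma')^{\pm1}-I\|<\eps$ for $\gamma\in T$, which has the following property. No sequence of unit vectors $h_n\in L^2(B)$ tending weakly to $0$ satisfies $\|h_n\circ\gamma'-h_n\|\le\frac13$ for all $n$ and all $\gamma\in T$.
\end{lem}

\begin{proof}
We apply \cite[Corollary C]{BIS} to the homogeneous space $\R^2\setminus\{0\}$. For a dense subgroup of $\SL(2,\R)$ with algebraic entries, it gives a finite subset in any prescribed neighborhood of $I$, and a finite dimensional space $W\subset L^2(B)$, such that the average $M$ over this subset and its inverses satisfies $\|Mh\|\le\frac12\|h\|$ for $h\in L^2(B)\ominus W$. A sequence as in the statement would have both $\limsup\|Mh_n\|\le\frac12$ and $\|Mh_n\|\ge\frac23$.
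\end{proof}

\section{Some Elementary Tools}

Let $Y^*$ be $Y$ without the zeros of $\alpha$. Cut $Y$ into triangles along saddle connections. Place the triangles disjointly in the plane so that the position of each point $y$ reduces to $a(y)$ modulo $\Lambda$. After assigning each edge to one of its triangles, we may identify $Y^*$ with a bounded set $\Pi\subset\R^2$. Then $\OO$ is the intersection of $\Pi$ with a coset of $\Lambda$ in $K^2$. Thus each $x\in\OO$ has a conjugate $x'\in\R^2$.

An affine map acts on $\Pi$ by $\gamma y=D\gamma\,y+b_\gamma(y)$, where $b_\gamma:\Pi\to K^2$ is constant on each of finitely many polygons. Hence
\begin{equation}\label{quasi}
(\gamma x)'=\gamma'x'+b_\gamma(x)',\qquad |b_\gamma(x)'|\le C_\gamma\qquad(x\in\OO).
\end{equation}

The pairs $(u,u')$ with $u\in\Lambda$ form a lattice in $\R^4$, and both projections of this lattice to $\R^2$ are injective with dense image. So a disk of radius $r\ge1$ contains at most $Cr^2$ of the points $x'$. Moreover there is $\kappa>0$ such that
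\begin{equation}\label{equi}
\lim_{R\to\infty}R^{-2}\sum_{x\in\OO}\psi(x,x'/R)=\kappa\iint_{\Pi\times\R^2}\psi
\end{equation}
for every Riemann integrable $\psi$ of bounded support. This is the standard equidistribution of cut-and-project sets, a consequence of Poisson summation.

Fix two Lipschitz functions $\phi,\chi:\R^2\to[0,1]$. The function $\phi$ equals $1$ on the unit disk and vanishes outside the disk of radius $2$. The function $\chi$ equals $1$ on $B_0=\{1\le|z|\le2\}$ and is supported in the interior of $B$. Suppose that $\eps$ is small, that $\|(\gamma')^{\pm1}-I\|<\eps$, and that $L\ge C_\gamma/\eps$. Then, with $C$ independent of $\eps$, $\gamma$ and $L$,
\begin{equation}\label{kernel}
\Big|\phi\Big(\frac{\gamma'w-b_\gamma(y)'}{L}\Big)-\phi\Big(\frac wL\Big)\Big|\le C\eps\,1_{\{|w|\le4L\}},
\qquad|\chi\circ\gamma'-\chi|\le C\eps\,1_B .
\end{equation}

\section{Positive Density}

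\begin{prop}\label{density}
If $A\subset\OO$ is infinite and almost invariant, then
\[\liminf_{R\to\infty}R^{-2}\,\#\{x\in A:|x'|\le5R\}>0 .\]
\end{prop}

\begin{proof}
For $L\ge1$ put
\[F(z)=\sum_{x\in A}\phi\Big(\frac{Rz-x'}L\Big),\qquad N_r(z)=\#\{x\in A:|Rz-x'|\le rL\}.\]
We take $R$ large in terms of $A$, $L$ and the finitely many group elements involved. Then $A$ is exactly invariant under these elements at all points contributing to the sums below.

By Lemma \ref{dense} there is a finite set $E\subset\Gamma$ such that each $z\in B$ is sent into $\{\frac43\le|z|\le\frac53\}$ by $\gamma'$ for some $\gamma\in E$. By \eqref{quasi}, $N_4(z)\le N_r(\gamma'z)$, where $r$ depends only on $E$. Also $N_r$ is at most a sum of boundedly many translates of $N_1$, by vectors of length at most $rL/R$. Therefore
\begin{equation}\label{doubling}
\|N_4\|_{L^2(B)}\le C_0\|N_1\|_{L^2(B_0)}\le C_0\|\chi F\|,
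\end{equation}
with $C_0$ independent of $L$ and $R$.

Call $R$ \emph{occupied} if some $x\in A$ has $R/2\le|x'|\le4R$. If $R$ is large and occupied, then \eqref{doubling} with $L=1$ gives a point of $A$ with $R-1\le|x'|\le2R+1$. So every number in $[2R/3,R]$ is occupied. Since $A$ is infinite, it follows that all large $R$ are occupied. By \eqref{doubling}, for each $L$ we have $\chi F\ne0$ when $R$ is large.

Let $T$ be given by Lemma \ref{gap} for a small $\eps$, and fix $L\ge\max_{\gamma\in T}C_\gamma/\eps$. For $\gamma\in T$ and $z\in B$, substitute $\gamma x$ for $x$ in the sum defining $F(\gamma'z)$. Then \eqref{quasi} and \eqref{kernel} give $|F(\gamma'z)-F(z)|\le C\eps N_4(z)$. Hence
\[\|(\chi F)\circ\gamma'-\chi F\|\le C_1\eps\|N_4\|_{L^2(B)}\le C_0C_1\eps\|\chi F\| .\]
The constants do not depend on $\eps$, so we may suppose $C_0C_1\eps\le\frac13$.

The support of $\chi F$ is covered by the disks of radius $2L/R$ about the points $x'/R$ with $x\in A$ and $|x'|\le5R$. If the proposition failed, its area would tend to zero along a sequence of values of $R$. The unit vectors $\chi F/\|\chi F\|$ would then tend weakly to zero, contrary to Lemma \ref{gap}.
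\end{proof}

\section{The Surface of Pairs}

Let
\[\hat Y=\{(y_1,y_2)\in Y^*\times Y^*:a(y_1)=a(y_2)\}.\]
We obtain charts by moving both points by the same small vector. This makes $\hat Y$ a noncompact translation surface, on which $\Gamma$ acts affinely and preserves the area $m$. It is the union of the pieces $\{(y,y+u):y,y+u\in\Pi\}$ with $u\in\Lambda$. Put $\Delta(y,y+u)=u'$. Then
\begin{equation}\label{pairs}
|\Delta(\gamma\hat y)-\gamma'\Delta(\hat y)|\le2C_\gamma,\qquad m\{|\Delta|\le r\}\le Cr^2\quad(r\ge1).
\end{equation}

\subsection{Components}

\begin{prop}\label{connected}
The surface $\hat Y$ has two components, the diagonal and its complement.
\end{prop}

\begin{proof}
A \emph{singular value} is a point of $\R^2$ which reduces to the image under $a$ of a zero. There are countably many. Call $c\in\R^2$ \emph{generic} if it lies on no line through two singular values. Call a polygonal path generic if it has generic vertices and misses the singular values. For generic $c$, let $\OO_c$ be the fiber of $a$ over $c$ modulo $\Lambda$; it is infinite. The \emph{color} of a pair of points of $\OO_c$ is the component of $\hat Y$ containing it.

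Moving all points in parallel along a generic path from $c$ to $c_1$ gives a color-preserving bijection $\OO_c\to\OO_{c_1}$, which we call transport. In particular every color occurs over $c$. Let $\mathcal G_c$ be the group of all color-preserving permutations of $\OO_c$. Paths in $\hat Y$ can be made generic, so transports from $c$ to points of $c+\Lambda$ show that $\mathcal G_c$ is transitive on the pairs of each color.

Call two points of $\OO_c$ \emph{linked} if a finitely supported element of $\mathcal G_c$ takes one to the other. This is an equivalence relation, and transport preserves it. We claim that all points are linked.

Choose $\delta$ so that the $\delta$-disks about the zeros are embedded and disjoint. Suppose $c=s+e$, with $s$ a singular value and $|e|<\delta$. Finitely many points of $\OO_c$ reach a zero when moved by $-e$. Let $\tau$ turn each of them through $2\pi$ about its zero and fix all other points. Then $\tau\in\mathcal G_c$. Indeed, we can move any given pair along $-e$ almost to the end, then once around a tiny circle about $s$, and then back.

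Now transport a point around a sufficiently small generic triangle. It either returns to itself or is turned about a nearby zero, so it goes to a linked point. By subdivision into small triangles, the same holds for every closed generic polygon. Any two points of $\OO_c$ are joined by a path in $Y^*$ with period in $\Lambda$. After adding a loop, the period is zero, and the path develops to a closed polygon which we may take generic. This proves the claim.

Suppose that $\mathcal G_c$ has a nontrivial block of imprimitivity. By the claim, a finitely supported element moves this block off itself, so the block is finite. Let $Z$ be the color of a pair of distinct points of the block. Every pair of color $Z$ over $c$ lies in a translate of the block. So $Z\to Y$ has finite degree, and $Z$ has finite area. The metric completion $\bar Z$ adds only isolated cone points, lying over pairs which contain a zero. Each $\delta$-ball of $\bar Z$ projects onto a $\delta$-ball of $Y$, so these balls have area bounded below. Hence $\bar Z$ is compact. Its two projections are distinct translation coverings of $Y$, contrary to (F2).

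Thus $\mathcal G_c$ is primitive and contains a nontrivial finitely supported permutation. By the Jordan--Wielandt theorem \cite[\S3.3]{DM}, it contains the finitary alternating group. It is therefore doubly transitive, and all pairs of distinct points have the same color.
\end{proof}

\subsection{Ergodicity}

\begin{prop}\label{ergodic}
Let $\rho$ be a bounded measurable function on $\hat Y\times\R^2$ with $\rho(\gamma\hat y,\gamma'z)=\rho(\hat y,z)$ almost everywhere, for every $\gamma\in\Gamma$. Then $\rho$ is almost everywhere constant over each component of $\hat Y$.
\end{prop}

\begin{proof}
We regard $\rho$ as a function on $\hat Y\times\SL(2,\R)$ by setting $z=ge_1$. We apply Hopf's argument along a random walk which keeps $g$ bounded.

\emph{The walk.} Let $U=\{g:d_{\HH}(gi,i)\le1\}$. For each $g\in U$ there is a nonempty open set of elliptic elements $h$ such that $hg$ is interior to $U$. By compactness and Lemma \ref{dense}, we can choose $\gamma_1,\dots,\gamma_k\in\Gamma$ such that:
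\begin{itemize}
\item the $\gamma_j'$ are elliptic of infinite order, with distinct centers;
\item for each $g\in U$, at least three of the $\gamma_j'g$ are interior to $U$.
\end{itemize}
The $D\gamma_j$ are hyperbolic, since they have infinite order and trace different from $\pm2$. No two commute, so by discreteness no two share a fixed point. Replace each $\gamma_j$ by a high power whose conjugate is close to $\gamma_j'$. Both properties persist, and the $D\gamma_j$ now freely generate a Schottky group.

Let $\Omega=\{\gamma_1^{\pm1},\dots,\gamma_k^{\pm1}\}^{\mathbb N}$, with the uniform product measure. A letter $\gamma$ moves $(\hat y,g)\in\hat Y\times U$ to $(\gamma\hat y,\gamma'g)$ if $\gamma'g\in U$, and otherwise does nothing. The Markov operator $P$ of this walk is self-adjoint for the product of $m$ and Haar measure. So the map $S$ of $\hat Y\times U\times\Omega$ which applies the first letter and shifts the sequence preserves measure.

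Let $w_n\in\Gamma$ be the product of the moves made in the first $n$ steps. It depends only on $(g,\zeta)\in U\times\Omega$. At each step at least three letters are allowed, and at most one of them shortens the reduced word. So the length of $w_n$ almost surely grows linearly. Also, any allowed first move has positive probability of never being cancelled.

In a Schottky group, norms grow exponentially with word length. Oseledets' theorem on $U\times\Omega$ therefore gives a unit vector $v=v(g,\zeta)$, unique up to sign, with $|Dw_n\,v|\to0$. Its direction is the limit of $Dw_n^{-1}i$, which lies in the Schottky interval of the eventual first letter of $w_n^{-1}$. Hence for almost every $g$, the direction of $v(g,\cdot)$ is not almost surely constant.

\emph{Recurrence.} Put $q=g^{-1}\Delta(\hat y)$. By \eqref{pairs}, $q$ changes by a bounded amount at each step, and $\{|q|\le r\}$ has measure at most $Cr^2$. Let $\beta_N$ equal $1$ for $|q|\le N$, equal $0$ for $|q|\ge N^2$, and be affine in $\log|q|$ in between. Summing over dyadic annuli gives
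\[\langle\beta_N,(1-P)\beta_N\rangle\le C/\log N .\]
Let $W$ be a set with bounded $q$ whose preimages under the powers of $S$ are disjoint. Let $e(\hat y,g)$ be the measure of its slice in $\Omega$. Then $\sum_{n\ge0}P^ne\le1$. For $0<t<1$ and large $N$, the Cauchy--Schwarz inequality gives
\begin{align*}
\Big(\int e\Big)^2=\langle e,\beta_N\rangle^2
&\le\langle e,(1-tP)^{-1}e\rangle\,\langle\beta_N,(1-tP)\beta_N\rangle\\
&\le\Big(\int e\Big)\langle\beta_N,(1-tP)\beta_N\rangle .
\end{align*}
Letting $t\to1$ and then $N\to\infty$ shows that $W$ is null. So $S$ is conservative: almost every point of any measurable set returns to it infinitely often.

\emph{Invariance along lines.} Write $\hat y+sv$ for the straight-line flow on $\hat Y$. For $\xi=(\hat y,g,\zeta)$ and $v=v(g,\zeta)$ put
\[H_t(\xi)=\frac1{2t}\int_{-t}^t|\rho(\hat y+sv,g)-\rho(\hat y,g)|\,ds .\]
Since $v$ does not depend on $\hat y$, Fubini's theorem and Lebesgue differentiation give $H_t\to0$ almost everywhere as $t\to0$. The invariance of $\rho$ gives
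\[H_t(\xi)=H_{t|Dw_nv|}(S^n\xi).\]
Fix $\eta>0$. Almost every $\xi$ lies in one of the sets $\{\sup_{t\le1/j}H_t<\eta\}$, $j\in\mathbb N$, and returns to it infinitely often. Since $|Dw_nv|\to0$, we get $H_t(\xi)<\eta$ for every $t$. Thus $H_t=0$ almost everywhere.

It follows that for almost every $g\in U$, the function $\rho(\cdot,g)$ is invariant under the flows in two different directions. It is therefore almost everywhere constant on each of the two components of $\hat Y$. By invariance the same holds for almost every $g\in\SL(2,\R)$. The two values are $\Gamma'$-invariant functions of $g$, hence constant by Lemma \ref{dense}.
\end{proof}

\section{Almost Invariant Sets}

We now prove Theorem \ref{orbits}. Suppose that $A\subset\OO$ is almost invariant, and that both $A$ and its complement are infinite.

Choose $R_n\to\infty$ so that the measures
\[R_n^{-2}\sum_{x_1,x_2\in A}\delta_{((x_1,x_2),\,x_1'/R_n)}\]
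converge vaguely on each of the countably many pieces of $\hat Y\times\R^2$. By \eqref{equi}, the limit is $\kappa\rho\,dm\,dz$ with $0\le\rho\le1$, and the convergence extends to Riemann integrable test functions of bounded support. By \eqref{quasi} and almost invariance, $\rho$ is $\Gamma$-invariant. By Propositions \ref{connected} and \ref{ergodic}, $\rho$ equals a constant $\theta$ on the diagonal and a constant $\theta_1$ off it. Proposition \ref{density}, applied to $A$ and to its complement, shows that $0<\theta<1$.

Put $f=1_A-\theta$. In the limit, $f$ has mean zero against every test function. The product $f(x)f(x+u)$ has constant limiting mean $r_u$, where
\[r_0=\theta(1-\theta)>0,\qquad r_u=r:=\theta_1-\theta^2\quad(u\ne0).\]

Let $\Phi(y,w)$ be a function of bounded support on $\Pi\times\R^2$, continuous in $w$ and constant in $y$ on each of finitely many polygons. Extend it by zero for $y\notin\Pi$, and define
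\[F_n^\Phi(z)=\sum_{x\in\OO}f(x)\,\Phi(x,R_nz-x').\]
Let $\psi$ be continuous with compact support. Expanding the square and substituting $w=R_nz-x'$ gives
\begin{equation}\label{variance}
\int\psi F_n^\Phi\to0,\qquad\int\psi\,(F_n^\Phi)^2\to Q(\Phi)\int\psi ,
\end{equation}
where $Q(\Phi)$ is the finite sum
\[Q(\Phi)=\kappa\sum_{u\in\Lambda}r_u\iint\Phi(y,w)\,\Phi(y+u,w-u')\,dy\,dw .\]

Take $\Phi(y,w)=\phi(w/L)$ with $L$ large. The integral with $u=0$ is comparable to $L^2$. The other integrals are nonnegative, and their sum is comparable to $L^4$. Since $Q\ge0$, we have $r\ge0$. Put $d=2$ if $r=0$, and $d=4$ if $r>0$. In both cases there are positive constants, independent of $L$, such that
\begin{equation}\label{compare}
Q(\Phi)\ge cL^d,\qquad Q(\Psi)\le C\eta^2L^d\quad\text{whenever }|\Psi|\le\eta\,1_{\{|w|\le4L\}} .
\end{equation}

Let $T$ be given by Lemma \ref{gap} for a small $\eps$, and fix a large $L\ge\max_{\gamma\in T}C_\gamma/\eps$. Put $h_n=\chi F_n^\Phi$. By \eqref{variance}, $h_n$ tends weakly to $0$, and $\|h_n\|^2\to Q(\Phi)\|\chi\|^2>0$.

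Let $\gamma\in T$. For $z\in B$ and large $n$, all points contributing to $F_n^\Phi(\gamma'z)$ lie outside the finite set where $f$ fails to be $\gamma$-invariant. So \eqref{quasi} gives $F_n^\Phi(\gamma'z)-F_n^\Phi(z)=F_n^\Psi(z)$, where
\[\Psi(y,w)=\phi\Big(\frac{\gamma'w-b_\gamma(y)'}L\Big)-\phi\Big(\frac wL\Big).\]
Hence
\[h_n\circ\gamma'-h_n=(\chi\circ\gamma')F_n^\Psi+(\chi\circ\gamma'-\chi)F_n^\Phi .\]
By \eqref{kernel}, \eqref{variance} and \eqref{compare},
\[\limsup\|h_n\circ\gamma'-h_n\|\le C_2\,\eps\lim\|h_n\| ,\]
with $C_2$ independent of $\eps$, $\gamma$ and $L$. For $\eps<1/(3C_2)$ this contradicts Lemma \ref{gap}. \qed

\section{One Infinite End}

Let $Y$ and $p$ be as in Theorem \ref{ends}, and let $\OO$ be the set of nonsingular points in the fiber of $a$ through $p$. We identify affine maps of $Y$ with their derivatives. We have $a(\gamma y)=D\gamma\,a(y)+a(\gamma\sigma)$, and $K^2/\Lambda$ is a torsion group with finitely many elements of each order. So the stabilizer of $\OO$ has finite index. Let $\Gamma$ be any finite index subgroup preserving $\OO$, and let $\Gamma_p$ be its stabilizer of $p$.

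\begin{prop}\label{monster}
Let $H$ be a group with $\Gamma_p\subset H\subset\SL(Y,\alpha;p)$. Then $\mathcal S=H\backslash\HH$ is a punctured Loch Ness monster, and $H$ has infinitely many inequivalent fat directions.
\end{prop}

\begin{proof}
Remove from $\HH$ an $\SL(Y,\alpha)$-invariant family of open horodisks with disjoint closures, one at each parabolic fixed point. Call the rest $\mathbb H_0$, and put $\mathcal S_0=H\backslash\mathbb H_0$. Each component of $\mathcal S\setminus\mathcal S_0$ is a cusp neighborhood or an embedded horodisk.

By Theorem \ref{orbits}, the orbit $\Gamma p$ is cofinite in $\OO$. Consider its Schreier graph for a finite generating set. Each component of the complement of a finite set is almost invariant, so the graph has one end. Since $\Gamma$ acts properly and cocompactly on $\mathbb H_0$, the space $\Gamma_p\backslash\mathbb H_0$ has one end. So does its finite quotient $\mathcal S_0$.

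\emph{Cusps and horodisks.} The point $p$ lies on a saddle connection $s$. Choose a parabolic $\tau\in\Gamma$ which fixes pointwise the saddle connections parallel to $s$ and twists each cylinder in this direction. To the point $\gamma p$ associate the direction of $\gamma^{-1}s$. This direction is parabolic for $H$ if the $\tau$-orbit of $\gamma p$ is finite, and is fat otherwise. Only finitely many $\tau$-orbits give the same $H$-class of directions.

The periods parallel to $s$ are dense in their line. So $\OO\cap s$ is infinite, and there are infinitely many cusps. Next, fix a cylinder parallel to $s$. The heights of the points of $\OO$ in it are dense in an interval and lie in a finitely generated group. Only finitely many of them are rational multiples of the height of the cylinder. At each remaining height, $\tau$ acts by an irrational rotation. So there are infinitely many embedded horodisks.

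\emph{Ends.} Let $C\subset\mathcal S$ be compact. An unbounded component of $\mathcal S\setminus C$ which meets a horodisk in an unbounded set also meets its boundary horocycle in an unbounded set, since a closed horodisk has one end. Hence every end other than a cusp is a limit of points of $\mathcal S_0$. As $\mathcal S_0$ has one end, $\mathcal S$ has exactly one infinite end.

\emph{Genus.} Choose two of the horodisks, $D_1$ and $D_2$, with closures missing $C$. Join their boundaries by an arc in $\mathcal S_0\setminus C$. Extend it by a geodesic ray in each horodisk to a proper line $\ell$. Take two distant points of $\partial D_1$ on opposite sides of the ray. They are joined in $D_1$ by an arc crossing $\ell$ once. Since $\mathcal S_0$ has one end, they are also joined in $\mathcal S_0$ by a path missing $C\cup\ell$. We obtain a closed curve $\beta$ which misses $C$ and crosses $\ell$ once.

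Both ends of $\ell$ tend to the infinite end of $\mathcal S$, so a long segment of $\ell$ can be closed up outside $C\cup\beta$. Thus outside every compact set there are two closed curves with intersection number one.

Filling in the cusps therefore gives a one-ended orientable surface of infinite genus. Such a surface is unique up to homeomorphism \cite{R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ends}]
The first statement is the case $H=\SL(Y,\alpha;p)$. For the second, affine maps of $X$ descend to $Y$ by (F2). They preserve the branch locus, so they fix its only non-periodic point $p$. Conversely, a finite index subgroup of $\SL(Y,\alpha;p)$ preserves the branch locus and lifts to $X$, because there are only finitely many coverings with given degree and branch locus.

So $V(X,\omega)$ is a finite branched covering of $\PSL(Y,\alpha;p)\backslash\HH$. Finitely many ends lie over the infinite end, and all other ends are cusps. A finite branched covering of a nonplanar surface is nonplanar, since the transfer multiplies intersection numbers by the degree. Finally, by Lemma \ref{fat}, the existence of infinitely many cusps and of infinitely many classes of periodic fat directions passes to subgroups of finite index.
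\end{proof}

\section{Examples in Every Genus}

We now prove Theorem \ref{main}.

\subsection{Genus at Least Four}
Let $(Y,\alpha)$ be the golden L-shaped surface, with double zero $\sigma$, and let $p$ be a non-periodic connection point \cite{HS1}. Let $W$ be the set of six Weierstrass points, which includes $\sigma$. The period map $H_1(Y;\Z)\to\Lambda$ is an isomorphism. Fix $d\ge2$ and a path $\eta$ from $\sigma$ to $p$, with period $v\in K^2$.

Let $\Gamma$ be the finite index subgroup which fixes $W$ pointwise, acts trivially on $H_1(Y,W;\Z/d)$, and fixes $v$ modulo $d\Lambda$. For $\gamma\in\Gamma_p$, the cycle $\gamma\eta-\eta$ has period in $d\Lambda$, so its class is divisible by $d$. Hence $\Gamma_p$ acts trivially on
\[H_1(Y,W\cup\{p\};\Z/d)\cong H^1(Y\setminus(W\cup\{p\});\Z/d).\]
It therefore lifts to every cyclic covering of degree $d$ branched within $W\cup\{p\}$. After shrinking $\Gamma$, it also lifts to any given covering $Y_1\to Y$ branched within $W$, and so to the normalized fiber product of the two coverings. If $X$ is such a covering and is branched over $p$, then Proposition \ref{monster} applies to $H=\SL(X,\omega)$.

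By the Riemann--Hurwitz formula, the following choices give every $g\ge4$.
\begin{itemize}
\item For $g=2d$, take a cyclic covering of degree $d$ totally ramified over $\sigma$ and $p$.
\item For $g=5$, take a double covering branched over $p$ and three points of $W$.
\item For odd $g\ge7$, write $g=6k+2j+1$ with $k\ge1$ and $j\in\{0,1,2\}$. Let $Y_1$ have degree $2k$ and be simply branched over $2j$ points of $W\setminus\{\sigma\}$. (Send one handle generator to a $2k$-cycle, the other handle generators to the identity, and all $2j$ branch loops to one transposition.) Pull back to $Y_1$ a double covering of $Y$ branched over $\sigma$ and $p$.
\end{itemize}

\subsection{Genus Two and Three}
Let $(X,\omega)$ have genus two and infinitely generated Veech group. Such surfaces exist \cite{Mc2}. The group contains a hyperbolic element and is not a lattice. We use the following results of McMullen.
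\begin{enumerate}
\item[(i)] The form $\omega$ has simple zeros, and is an eigenform for real multiplication by an order of some discriminant $D$ in a quadratic field $K$. For some $N$, multiplication by $N$ takes relative periods to absolute periods \cite{Mc1}, \cite[\S9]{Mc2}.
\item[(ii)] The direction of any saddle connection through a nonsingular Weierstrass point is parabolic \cite[\S\S7, 8, 10]{Mc2}.
\item[(iii)] The $\mathrm{GL}^+(2,\R)$-orbit of $(X,\omega)$ is dense in the eigenform locus $\Omega E_D$. This locus has complex dimension three and contains an L-shaped surface $Y$ with a double zero and periods in $K^2$ \cite{Mc1}, \cite{Mc3}.
\end{enumerate}

The surface $Y$ has a wide horizontal cylinder of circumference $w_1+w_2$ and height $h$, and a narrow one of circumference $w_1$. A saddle connection of length $w_2$ glues the wide cylinder to itself. For $v=(s,t)$ with $0<t<h$, cut along this saddle connection and insert a cylinder spanned by $(w_2,0)$ and $v$. Subtract $v$ from the crossing vector of the wide cylinder, and add $v$ to that of the narrow one.

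The resulting surface $Y_v$ has the same absolute periods as $Y$, so it lies in $\Omega E_D$. The vector $v$ and the linear action give local coordinates on this locus. By (iii), the set $\mathcal V$ of those $v$ for which $Y_v$ lies in the orbit of $(X,\omega)$ is dense in the strip $0<t<h$. By (i), $\mathcal V$ lies in a finitely generated subgroup of $K^2$.

\emph{Cusps.} The saddle connection $v$ crossing the new cylinder is preserved by the hyperelliptic involution, so its midpoint is a Weierstrass point. By (ii), its direction is parabolic when $v\in\mathcal V$. As $v\to0$ we have $Y_v\to Y$, so the circumferences of cylinders stay bounded below. Thus the ratio of the length of a saddle connection to the circumference of a parallel cylinder takes arbitrarily small values in parabolic directions. Each cusp contributes finitely many such ratios. So there are infinitely many cusps.

\emph{Fat directions.} The horizontal direction of $Y_v$ is completely periodic. The moduli of the new and wide cylinders have ratio
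\[\mu(t)=\frac{w_1+w_2}{w_2}\cdot\frac t{h-t}.\]
As $v$ ranges over $\mathcal V$, these values are dense in $(0,\infty)$. Along any sequence of distinct values of $t$ we have $|t'|\to\infty$, because $t$ is bounded and lies in a finitely generated subgroup of $K$. So $\mu(t)'\to-(w_1+w_2)'/w_2'$. A rational value equals its conjugate, so the rational values of $\mu$ have at most one accumulation point. Hence $\mu$ takes infinitely many irrational values. The corresponding directions are not parabolic, so they are fat by Lemma \ref{fat}. Each class of directions contributes finitely many ratios of moduli, so there are infinitely many classes.

Finally, an unramified double covering of $(X,\omega)$ has genus three. It has the same periodic directions, and its Veech group shares a finite index subgroup with that of $(X,\omega)$ \cite{GJ}. By Lemma \ref{fat} it inherits both properties. \qed

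\end{document}
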